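\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcounter{mt}
\renewcommand{\themt}{\Alph{mt}}
\newtheorem{MainTheorem}[mt]{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\ts}{\tilde\sigma}

\begin{document}

\title{The Weyl principle for metrics with singular light cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

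\begin{abstract}
Bernig, Faifman and Solanes attached Lipschitz-Killing curvature measures to every symmetric $(0,2)$-tensor field whose light cone is a regular level set. We extend these measures continuously, together with the Weyl principle and the Chern-Gauss-Bonnet theorem, to all fields whose light cone has simple (ADE) singularities. In even dimension at least four this class is exactly the right one: near any other field, the Chern-Gauss-Bonnet integrand is unbounded as a distribution. For each single curvature measure, in every dimension, we find the sharp threshold for the singular index of the light cone.
\end{abstract}

\thanks{{\it MSC classification}: 53C65, 53C50, 58K40, 42B20}
\maketitle

\section{Introduction}

\subsection{The Weyl principle for metrics of changing signature}

Weyl \cite{weyl} discovered that the volume of a thin tube around a submanifold of Euclidean space is determined by the induced metric. The local coefficients of his formula are Federer's curvature measures $\Lambda_k$ \cite{federer}. They are defined on every Riemannian manifold and commute with restriction to submanifolds. This property is called the \emph{Weyl principle}, and it characterizes their linear combinations \cite{fu_wannerer}.

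A submanifold of a pseudo-Riemannian manifold inherits a tensor which may degenerate. We therefore use the word \emph{metric} for any smooth real symmetric $(0,2)$-tensor field $g$ on a manifold $X$. Bernig, Faifman and Solanes \cite{bfs1} call $g$ \emph{LC-regular} if $0$ is a regular value of $v\mapsto g(v,v)$ on $TX\setminus\underline 0$. They construct generalized curvature measures $\Lambda_k^{g}$ for such metrics, and prove the Weyl principle and a Chern-Gauss-Bonnet theorem. Their subsequent work contains a uniqueness theorem \cite{bfs2} and Crofton formulas \cite{bfs3}. To our knowledge, LC-regularity has remained the weakest hypothesis under which the $\Lambda_k$ are known to exist.

A generic metric is LC-regular, but this fails for families. On a closed manifold, consider a path that starts at a Riemannian metric and leaves the Riemannian ones. Its first degenerate member is semidefinite, and so is not LC-regular. Thus the existing theory cannot follow the birth of a Lorentzian region. In this paper we ask how far the Weyl principle extends.

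\subsection{Overview of the main results}

Let $n=\dim X$, and give the space $\Met(X)$ of metrics the topology of $C^\infty$ convergence on compact sets. With an auxiliary Riemannian metric $h$, put
\[
\sigma=\sigma_g=\frac{g(v,v)}{h(v,v)}\in C^\infty(\p(TX)).
\]
The \emph{light cone} is the zero set of $\sigma$. Its \emph{singular points} are the critical zeros of $\sigma$, so $g$ is LC-regular if there are none.

\begin{Definition}
A metric is \emph{LC-simple} if at each singular point, $\sigma$ has a simple singularity in the sense of Arnold, that is, one of type $A_\mu$, $D_\mu$, $E_6$, $E_7$ or $E_8$.
\end{Definition}

This does not depend on $h$. For example, $b(x)\,dx_1^2+e^{2x_1}dx_2^2$ is LC-simple for $b=x_1^2\pm x_2^2$ and for $b=x_1^3+x_2^5$, but not for $b=x_1^4+x_2^4$. None of these metrics is LC-regular. All members of a generic family with at most $\min(6,n+1)$ parameters are LC-simple (Proposition \ref{prop:generic}).

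We begin with the Chern-Gauss-Bonnet integrand $\kappa_0^g$, the interior term of $\Lambda_0^g$.

\begin{MainTheorem}[Chern-Gauss-Bonnet]\label{thm:A}
Let $g$ be a metric on a manifold $X$ of even dimension $n$.
\\\emph{i)} If $g$ is LC-simple, there is a distribution $\kappa_0^g$ such that $\kappa_0^{g_j}\to\kappa_0^g$ whenever $g_j\to g$ and the $g_j$ are LC-regular. If $X$ is closed, then $\int_X\kappa_0^g=\chi(X)$.
\\\emph{ii)} If $n\geq4$ and $g$ is not LC-simple, there are LC-regular $g_j\to g$ and $f\in C_c^\infty(X)$ such that $\langle\kappa_0^{g_j},f\rangle$ is unbounded. The same holds for $n=2$ if a non-simple singular point lies over a point where the $1$-jet of $g$ is nonzero.
\end{MainTheorem}

The first part is a consequence of the next theorem. An immersion into a pseudo-Riemannian manifold is \emph{LC-transversal} precisely when the induced metric is LC-regular \cite{bfs1}.

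\begin{MainTheorem}[Weyl principle for LC-simple manifolds]\label{thm:B}\mbox{}
\\\emph{i)} In every dimension and for every $k$, the map $g\mapsto\Lambda_k^g$ has a unique continuous extension from the LC-regular to the LC-simple metrics.
\\\emph{ii)} Let $e$ be an isometric immersion of an LC-simple $(X,g)$ into a pseudo-Riemannian manifold $M$. For any LC-transversal immersions $e_j\to e$,
\[
\lim_{j\to\infty}e_j^*\Lambda_k^M=\Lambda_k^g .
\]
In particular, the limit exists and depends only on $g$.
\\\emph{iii)} If $n\geq4$ is even and $g$ is not LC-simple, there are an isometric embedding $e:X\to\R^{m,m}$ and LC-transversal embeddings $e_j\to e$ for which $e_j^*\Lambda_0$ diverges.
\end{MainTheorem}

A single $\Lambda_k$ may tolerate worse singularities. These are measured by the uniform singular index $\beta(\sigma,u)$ of Definition \ref{def:index}. It is less than $\frac12$ at a simple singularity, and it never exceeds half the \emph{corank}, that is, half the nullity of the Hessian. For $0\leq k\leq n-2$ set
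\[
\beta_{n,k}=\begin{cases}\frac{k+1}2,& n-k\text{ even},\\[2pt] \frac{k+3}2,& n-k\text{ odd}.\end{cases}
\]
Let $\Met_k(X)$ consist of the metrics for which, for some $h$, we have $\beta(\sigma,u)<\beta_{n,k}$ at every singular point $u$. For $k\geq n-1$ put $\Met_k(X)=\Met(X)$.

\begin{MainTheorem}[Sharp threshold]\label{thm:C}\mbox{}
\\\emph{i)} Parts \emph{i)} and \emph{ii)} of Theorem \ref{thm:B} hold for $\Lambda_k$ on all of $\Met_k(X)$. In particular they hold if every singular point has corank at most $k$, or at most $k+2$ when $n-k$ is odd.
\\\emph{ii)} For all $0\leq k\leq n-2$ there is a metric $g$ on $\R^n$, all of whose singular points have corank $2\beta_{n,k}$, such that $g+th$ is Riemannian for $t>0$ and $\Lambda_k^{g+th}$ diverges as $t\to0^+$. Here $h$ is the Euclidean metric.
\end{MainTheorem}

We construct $\Lambda_k^g$ intrinsically, as the limit of the smooth curvature measures of the complex metrics $g+i\epsilon h$. They are given by integrals over $TX$ with a phase which is linear in the metric, and no inverse of the metric appears. One integration by parts then gains the order that leads to the exact threshold.

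Several ingredients have earlier sources. Complex regularization of degenerate metrics was used by Louko and Sorkin \cite{louko_sorkin}; see also \cite{gilkey_park,kontsevich_segal,witten}. Boundary values in the metric are used for Crofton measures in \cite{bfs3}. Lemma \ref{lem:gauss} is a Fourier-transformed version of the Gaussian computation of Taylor and Adler \cite{taylor_adler}, and for $k=0$ it is closely related to the supersymmetric integral in \cite{berwick}. The uniform estimate for simple singularities is due to Duistermaat \cite{duistermaat}.

Two questions remain open. For odd $n$, and for a single $k$ with $0<k\leq n-2$, we obtain the sharp threshold but not the exact set of metrics at which $\Lambda_k$ extends continuously. For surfaces, we do not decide what happens at points where $g$ vanishes to second order.

\subsection{Plan of the paper}
Section \ref{sec:background} collects the background. Section \ref{sec:distributions} treats the distributions $(\sigma+i0)^{-s}$ at critical points, and Section \ref{sec:cone} the singularities of light cones. The curvature measures are constructed in Section \ref{sec:construction}. In Section \ref{sec:restriction} we prove the Weyl principle and Theorem \ref{thm:C}. Section \ref{sec:divergence} contains the converse statements in Theorems \ref{thm:A} and \ref{thm:B}.

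\section{Background. Curvature measures and complex metrics}\label{sec:background}

\subsection{Some terminology}
Manifolds have no boundary, and are oriented for simplicity. We write $g(v)=g(v,v)$ and $N=2n-1=\dim\p(TX)$. By Sard's theorem, $g+th$ is LC-regular for almost every $t\in\R$. Hence LC-regular metrics are dense.

\subsection{Curvature measures}
A \emph{generalized curvature measure} $[\phi,\omega]\in\mathcal C^{-\infty}(X)$ is represented by a generalized $n$-form $\phi$ on $X$, its \emph{interior term}, and a generalized $(n-1)$-form $\omega$ on the cosphere bundle $\p_X$. It is zero if and only if $\phi=0$ and $\omega$ lies in the ideal generated by a contact form $\alpha$ and $d\alpha$ \cite[\S2.2]{bfs2}. The topology is the quotient of the strong topology on generalized forms. If the forms are smooth and $A$ is a smooth domain, the measure $\Phi(A,\cdot)$ associated with $\Phi=[\phi,\omega]$ is $\phi|_A$ plus the pull-back of $\omega$ to $\partial A$ by the outer conormal.

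We use two kinds of \emph{test functionals}. The first is $L_f[\phi,\omega]=\langle\phi,f\rangle$, where $f$ is a test function supported in a chart. For the second, take a chart $x=(x',x_n)$ and a quadratic form $S$ on $\R^{n-1}$. For $\theta\in\R^{n-1}$ and $c\in\R$ put
\[
c_\theta(x)=x_n-\theta\cdot x'-\tfrac12S(x'),\qquad A_{c,\theta}=\{c_\theta\leq c\}.
\]
The outer conormal lifts of the $\partial A_{c,\theta}$ form a Legendrian foliation of an open subset of $\p_X$, with coordinates $(x',c,\theta)$. For a test function $\eta$ on this subset, let $L_{S,\eta}[\phi,\omega]=\langle\omega\wedge dc\wedge d\theta,\eta\rangle$. For smooth $\Phi$, with the appropriate orientation,
\begin{equation}\label{eq:test}
L_{S,\eta}\Phi=\iint\Big(\int_{\partial A_{c,\theta}}\eta\,d\Phi(A_{c,\theta},\cdot)\Big)dc\,d\theta.
\end{equation}

\begin{Lemma}\label{lem:test}
A sequence in $\mathcal C^{-\infty}(X)$ converges if and only if its values on each test functional converge. These values determine the limit.
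\end{Lemma}
\begin{proof}
An $(n-1)$-covector lies in the ideal $\langle\alpha,d\alpha\rangle$ if and only if it vanishes on all Legendrian planes \cite[\S2.2]{bfs2}. As $S$ varies, the tangent planes of our foliations are dense among these planes. So, locally, finitely many $S$ give a trivialization of $\bigwedge^{n-1}T^*\p_X/\langle\alpha,d\alpha\rangle$, in which the components of $\omega$ are the distributions $\eta\mapsto L_{S,\eta}[\phi,\omega]$. Weakly convergent sequences of distributions converge strongly.
\end{proof}

For a pseudo-Riemannian $(M,Q)$, let $\mathcal C_{\mathrm{LC}}(M)$ be the space of $[\phi,\omega]$ with $\phi$ smooth and with the wave front set of $\omega$ contained in the conormal bundle of $\{Q^{-1}(\xi)=0\}$. It carries the topology given by this wave front condition. We shall use the following results.

\smallskip\noindent\textbf{(F1)} \cite{bfs1} We have $\Lambda_k^M\in\mathcal C_{\mathrm{LC}}(M)$. In signature $(p,q)$ its interior term is $i^q\,\mathrm{LK}_k\vol$, where $\mathrm{LK}_k$ is the classical Lipschitz-Killing curvature.

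\smallskip\noindent\textbf{(F2)} \cite{bfs1} If $e:X\to M$ is an LC-transversal immersion, then $e^*:\mathcal C_{\mathrm{LC}}(M)\to\mathcal C^{-\infty}(X)$ is defined and continuous, and $e^*\Lambda_k^M=\Lambda_k^{e^*Q}$. Every LC-regular metric locally has the form $e^*Q$.

\smallskip\noindent\textbf{(F3)} \cite[Theorem A]{bfs2} Every assignment of a generalized curvature measure to each pseudo-Riemannian manifold which commutes with isometric immersions has the form $\sum_j a_j\Lambda_j+b_j\overline{\Lambda}_j$, with constants $a_j,b_j$.

\subsection{Complex metrics}
For a Riemannian metric $G$, the classical forms representing $\Lambda_k^G=[\kappa_k,\lambda_k]$ (see \cite[\S5]{bfs1}) have in coordinates $(x,\xi)$ the shape
\begin{equation}\label{eq:forms}
\kappa_k=\sqrt{\det G}\;P_k,\qquad \lambda_k=\sqrt{\det G}\,\sum_jG^{-1}(\xi)^{-j/2}P_{k,j}.
\end{equation}
The sum is finite, and the coefficients of the forms $P_k,P_{k,j}$ are polynomials in $\xi$, $G^{-1}$ and the $2$-jet of $G$.

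A \emph{complex metric} is a complex symmetric tensor field $G$ with $\Re G>0$. Then $\Re G^{-1}>0$ as well, so \eqref{eq:forms} makes sense with the branches that are positive for real $G$. Over a compact set, $\Re G+z\Im G$ is a complex metric for $z$ in a strip $|\Re z|<\delta$, and it is Riemannian for real $z$. Thus identities which depend holomorphically on $G$ pass from Riemannian to complex metrics. In particular $\Lambda_k^G$ is a well-defined smooth curvature measure, and $e^*\Lambda_k^G=\Lambda_k^{e^*G}$ for every immersion $e$.

For a real metric $g$ and a Riemannian metric $h$ we define, in agreement with $k$-homogeneity,
\[
\Lambda_k^{g+ih}:=e^{i\pi k/4}\Lambda_k^{h-ig}.
\]

\section{Homogeneous distributions at critical points}\label{sec:distributions}

In this section $\sigma$ is any real smooth function on a manifold of dimension $N$. Near a critical zero of corank $c$, the splitting lemma gives coordinates $(y,z)\in\R^c\times\R^{N-c}$ in which
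\begin{equation}\label{eq:split}
\sigma=\varphi(y)+q_0(z),\qquad \varphi(y)=O(|y|^3),\quad q_0\text{ a non-degenerate quadratic form}.
\end{equation}

\subsection{The uniform singular index}

\begin{Definition}\label{def:index}
The index $\beta(\sigma,u)$ is the infimum of the numbers $\beta$ with the following property. For every smooth real family $\sigma_t$, $t\in\R^r$, with $\sigma_0=\sigma$, there are a neighborhood $U$ of $u$ and constants $C,m,\delta>0$ such that
\begin{equation}\label{eq:uniform}
\Big|\int ae^{i\lambda\sigma_t}\Big|\leq C\|a\|_{C^m}\lambda^{\beta-N/2}
\end{equation}
for all $|t|<\delta$, $\lambda\geq1$, and all smooth densities $a$ supported in $U$.
\end{Definition}

The following lemma is known \cite{duistermaat,agv}. We recall the proof in the form needed.

\begin{Lemma}\label{lem:index}
We have $\beta(\sigma,u)=-\infty$ at a regular point, $\beta(\sigma,u)\leq c/2$ at a critical point of corank $c$, and $\beta(\sigma,u)<\frac12$ at a simple critical point.
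\end{Lemma}
\begin{proof}
The first claim follows by integration by parts. The second follows by stationary phase, with parameters, in the $N-c$ non-degenerate variables.

For the third we use induction on the Milnor number. By versality, it suffices to treat the family $F_t=F+\sum t_jm_j$, where $F$ is the normal form. It is quasi-homogeneous of degree $1$, with weights of sum $\varpi>\frac{N-1}2$, and the monomials $m_j$ have degrees in $(0,1)$. Give $t_j$ the weight $1-\deg m_j$. For $(y,t)\neq0$, the point $y$ is either regular for $F_t$, or a simple critical point of smaller Milnor number \cite{agv}. Hence there is $\gamma\in(\frac{N-1}2,\varpi)$ for which the bound $C\|a\|_{C^m}\lambda^{-\gamma}$ holds on a fixed shell in $(y,t)$-space. It holds trivially for $\lambda\leq1$. A weighted dyadic partition of unity in $(y,t)$ and rescaling bound the whole integral by
\[
C\|a\|_{C^m}\sum_{j\geq0}2^{-j\varpi}(2^{-j}\lambda)^{-\gamma}\leq C'\|a\|_{C^m}\lambda^{-\gamma}.\qedhere
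\]
\end{proof}

\subsection{Boundary values}
For $s>0$ and $\Im z>0$,
\begin{equation}\label{eq:laplace}
z^{-s}=\frac{e^{-i\pi s/2}}{\Gamma(s)}\int_0^\infty\lambda^{s-1}e^{i\lambda z}d\lambda.
\end{equation}

\begin{Lemma}\label{lem:boundary}
Let $s>0$, and assume $\beta(\sigma,u)<\frac N2-s$ at every zero $u$ of $\sigma$ in a compact set $\mathcal K$. Let $\sigma_j\to\sigma$ and $a_j\to a$ in $C^\infty$, where the $\sigma_j$ are real and the densities $a_j$ are supported in $\mathcal K$. Let $\epsilon_j\to0^+$, and let $\rho>0$ be smooth. Then
\[
\lim_{j\to\infty}\int a_j\,(\sigma_j+i\epsilon_j\rho)^{-s}=\lim_{\epsilon\to0^+}\int a\,(\sigma+i\epsilon)^{-s},
\]
and both limits exist.
\end{Lemma}
\begin{proof}
It suffices to find, within any subsequence, a further one with the stated limit. If $\sigma_j\to\sigma$ fast enough, then $\sigma+\sum_j\psi_j(t)(\sigma_j-\sigma)$ is a smooth family containing the $\sigma_j$. Here the $\psi_j$ are bump functions with disjoint supports and $\psi_j(1/j)=1$.

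Using a partition of unity, we may assume that on the support of the $a_j$ either $\sigma\neq0$, or \eqref{eq:uniform} holds for this family with some $\beta<\frac N2-s$. The first case is trivial. In the second, apply \eqref{eq:laplace}. The amplitudes $a_je^{-\epsilon_j\lambda\rho}$ are bounded in $C^m$, uniformly in $j$ and $\lambda$. By dominated convergence, both sides tend to $e^{-i\pi s/2}\Gamma(s)^{-1}\int_0^\infty\lambda^{s-1}\big(\int ae^{i\lambda\sigma}\big)d\lambda$.
\end{proof}

\section{Singularities of the light cone}\label{sec:cone}

Let $n\geq2$, and let $u=(p,[v])$ be a singular point of $g$. Equivalently, $v\in\Ker g_p$ and $d_xg(v)=0$ at $p$. The singular points over $p$ form a real algebraic set $\Sigma_p\subset\p(T_pX)$, which depends only on the $1$-jet of $g$ at $p$. We write $H$ for the Hessian of $\sigma$ at $u$, $K$ for its kernel, and $V$ for the vertical tangent space.

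Choose coordinates with $p=0$ and $v=\partial_1$, and put
\[
\ts(x,w)=g_x\big((1,w_2,\dots,w_n)\big).
\]
This is a positive multiple of $\sigma$. The functions which arise in this way are those that are smooth in $x$ and polynomial of degree at most two in $w$. We call them \emph{admissible}. Note that the $2$-jet of an admissible function is arbitrary.

\subsection{Non-simple points}
We distinguish the following types of singular points.
\begin{itemize}
\item[(P)] The corank is $3$, and the cubic part of $\sigma$ restricted to $K$ is square-free.
\item[(X)] The corank is $2$, and in some coordinates $\sigma$ has weighted order at least $1$ for the weights $(\frac14,\frac14,\frac12,\dots,\frac12)$. Equivalently, the corank is $2$ and the cubic part vanishes on $K$.
\item[(J)] The corank is $2$, and in some coordinates $\sigma$ has weighted order at least $1$ for the weights $(\frac16,\frac13,\frac12,\dots,\frac12)$.
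\item[(I)] There is a regular curve $\gamma$ with $\gamma(0)=u$, along which $\sigma$ and $d\sigma$ vanish to infinite order at $0$.
\end{itemize}
These conditions are unchanged if $\sigma$ is multiplied by a positive function.

\begin{Lemma}\label{lem:list}
A non-simple singular point of corank $1$ has type \emph{(I)}. One of corank $2$ has type \emph{(X)}, \emph{(J)} or \emph{(I)}.
\end{Lemma}
\begin{proof}
We apply Arnold's classification \cite{arnold,agv} to $\varphi$ in \eqref{eq:split}. In corank $1$, the point is $A_\mu$ unless $\varphi$ is flat. In corank $2$, consider the cubic part of $\varphi$. If it is square-free, the point is $D_4$. If it is $y_1y_2^2$, the point is $D_\mu$ unless $\varphi-y_1y_2^2$ is flat in suitable coordinates, and then the $y_1$-axis gives (I). If it is $y_2^3$, the point is $E_6$, $E_7$ or $E_8$ unless the monomials $y_1^4$, $y_1^3y_2$, $y_1^5$ are absent, which gives (J). If it is zero, we have (X).
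\end{proof}

\subsection{The Christoffel determinant}
For a real or complex tensor $G$ in a chart, put
\[
\Gamma_{jl,m}=\tfrac12(\partial_jG_{lm}+\partial_lG_{jm}-\partial_mG_{jl}),\qquad(\Gamma_v)_{jl}=\sum_m\Gamma_{jl,m}v_m.
\]
The symmetric matrix $\Gamma_v$ satisfies
\begin{equation}\label{eq:gammav}
\Gamma_vv=\tfrac12\,\partial_xG(v).
\end{equation}
If $v\in\Ker G$, then $\Gamma_v$ transforms as a tensor. At a singular point of $g$ with $|v|=1$ we put $D=\det(\Gamma_v|_{v^\perp})$. In the coordinates above,
\begin{equation}\label{eq:gammaw}
4(\Gamma_v)_{jl}=\ts_{x_jw_l}+\ts_{x_lw_j}-\ts_{x_1w_jw_l},\qquad j,l\geq2.
\end{equation}

\begin{Lemma}\label{lem:D}
Assume $\dim(K\cap V)\leq1$. If $n=2$, assume also that the $1$-jet of $g$ at $p$ is nonzero. Then one can achieve $D\neq0$ at $u$ by pulling back $g$, near $p$, under a vector bundle automorphism of $TX$ which is arbitrarily close to the identity and is the identity on $T_pX$. This preserves $\Sigma_p$ and the types of all singular points.
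\end{Lemma}
\begin{proof}
For $z_2,\dots,z_n\in\R^N$, the substitution $(x,w)\mapsto(x,w)+\tau\sum_{j\geq2}x_jz_j$ is induced by such an automorphism. It adds $\tau(B+B^T)$ to the matrix \eqref{eq:gammaw}, where $B_{jl}=H(z_j,\partial_{w_l})$ and we normalize $H$ as the Hessian of $\ts$. The rows of $B$ are arbitrary covectors on $V$ that vanish on $K\cap V$. So $B+B^T$ is an arbitrary symmetric form vanishing on $K\cap V$. It can be chosen non-degenerate if $n\geq3$ or $K\cap V=0$, and then $D\neq0$ for small $\tau\neq0$.

If $n=2$ and $V\subset K$, then $\ts=\ell(x)w^2+O(|x|^2)$ with $\ell\neq0$ linear, and $D=-\frac12\ell(\partial_1)$. A linear substitution in $x$ makes this nonzero.
\end{proof}

\subsection{Generic families}

\begin{Proposition}\label{prop:generic}
For $d\leq\min(6,n+1)$, all members of a generic smooth $d$-parameter family of metrics are LC-simple.
\end{Proposition}
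\begin{proof}
Consider admissible jets of a large fixed order. The singular ones have codimension $N+1$. By the transversality theorem, it suffices to show that among these, the jets which do not determine a simple singularity have codimension at least $\min(6,n+1)$.

The condition $K\cap V\neq0$ has codimension $N-(n-2)=n+1$. Where $K\cap V=0$, the manifold $\{z=0\}$ in \eqref{eq:split} is immersed in $X$ by the projection. Adding functions of $x$ then produces every first order variation of $\varphi$. So there the admissible jets are transversal to the orbits of the diffeomorphism group, and the codimension is the same as for arbitrary functions, namely $6$ \cite{arnold}.
\end{proof}

\section{Construction of the curvature measures}\label{sec:construction}

\subsection{A Gaussian formula}
We work in a chart, with a formal variable $\zeta$, and put
\[
E=\zeta G-i\Gamma_v.
\]
Let $d\in\{n,n-1\}$ and restrict matrix indices to $1,\dots,d$, while $v$ still ranges over $\R^n$. In the commutative algebra $\bigoplus_j\bigwedge^j\C^d\otimes\bigwedge^j\C^d$ of double forms, a matrix is an element of degree one, and $E^d/d!=\det E$. Let $R$ be the element of degree two with coefficients
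\[
R_{jl,mr}=\tfrac1{2\pi}(\partial_r\Gamma_{jm,l}-\partial_m\Gamma_{jr,l}),\qquad j<l,\ m<r.
\]
Define
\[
\sum_k\zeta^kW^d_k=\sum_{j}\frac{E^{d-2j}R^j}{(d-2j)!\,j!}.
\]
Then $W_k^d$ is a polynomial in $v$ and the $2$-jet of $G$. Its homogeneous components in $v$ have degrees $d-k,d-k-2,\dots$, and the top one is the coefficient of $\zeta^k$ in $\det E$.

\begin{Lemma}\label{lem:gauss}
Let $G$ be a complex metric and $n\geq2$. The density of the interior term of $\Lambda_k^G$ is
\begin{equation}\label{eq:interior}
\int_{\R^n}e^{-\pi G(v)}W_k^n\,dv.
\end{equation}
For $A=\{x_n\leq c\}$, the density of $\Lambda_k^G(A,\cdot)$ on $\partial A$ is
\begin{equation}\label{eq:bdry}
\int_{\R^n}\frac{e^{-\pi G(v)}W_k^{n-1}}{2\pi i\,(v_n-i0)}\,dv.
\end{equation}
\end{Lemma}
\begin{proof}
By analytic continuation we may assume that $G$ is Riemannian, induced by an embedding $\iota$ into $\R^m$ \cite{nash}. Write $\iota_j$, $\iota_{jl}$ for its partial derivatives. Let $d$ be the dimension of the stratum under consideration, $G_d$ the induced metric on it, and $\mathcal N_x$ the normal cone of $\iota(A)$ at one of its points. Put
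\[
J(y)=\det\big(\zeta G_{jl}-\langle y,\iota_{jl}\rangle\big)_{j,l\leq d}.
\]
By the local tube formula \cite{federer}, the density of $\Lambda_k$ is obtained by integrating the $\zeta^k$-coefficient of $(\det G_d)^{-1/2}J$ over $\mathcal N_x\cap\{|y|\leq1\}$, and dividing by the volume of the unit ball of $\R^{m-k}$. This coefficient is homogeneous of degree $d-k$ in $y$, and $\dim\mathcal N_x=m-d$. Hence the density of $\sum\zeta^k\Lambda_k$ is
\[
(\det G_d)^{-1/2}\int_{\mathcal N_x}e^{-\pi|y|^2}J(y)\,dy.
\]
Let $\Theta(\xi)d\xi$ be the push-forward of $e^{-\pi|y|^2}J(y)dy$ under $y\mapsto(\langle y,\iota_j\rangle)_{j\leq n}$. The last expression equals $\Theta(0)$ for $d=n$, and $\int_0^\infty\Theta(0,\xi_n)d\xi_n$ for $d=n-1$.

Shifting $y$ by $i\,d\iota(v)$, and using $\langle d\iota(v),\iota_{jl}\rangle=(\Gamma_v)_{jl}$, we get
\[
\int\Theta(\xi)e^{2\pi i\xi\cdot v}d\xi=e^{-\pi G(v)}\int_{\R^m}e^{-\pi|y|^2}\det(E-S_y)\,dy,\qquad S_y=(\langle y,\iota_{jl}\rangle).
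\]
Now $\det(E-S_y)$ is the top component of $e^{E}e^{-S_y}$. The Gaussian mean of $e^{-S_y}$ is the exponential of the mean of $S_y^2/2$. The latter mean is $R$, because
\[
\langle\iota_{jm},\iota_{lr}\rangle-\langle\iota_{jr},\iota_{lm}\rangle=\partial_r\Gamma_{jm,l}-\partial_m\Gamma_{jr,l}.
\]
So the Fourier transform above is $e^{-\pi G(v)}\sum\zeta^kW_k^d$. Fourier inversion gives both formulas.
\end{proof}

\subsection{Integration by parts}
For $0\leq k\leq n-2$ put $s_{n,k}=\frac N2-\beta_{n,k}$. This is $n-1-\frac k2$ if $n-k$ is even, and $n-2-\frac k2$ if $n-k$ is odd.

\begin{Proposition}\label{prop:formula}
Let $0\leq k\leq n-2$, let $h$ be a Riemannian metric, and let $L$ be a test functional. For all complex metrics $G$,
\begin{equation}\label{eq:main}
L\Lambda_k^G=\sum_{s}\int_{\p(TX)}a_s(G)\,\sigma_G^{-s},\qquad \sigma_G=\frac{G(v)}{h(v)},
\end{equation}
where $s\in\frac12\mathbb Z$ and $0<s\leq s_{n,k}$. The $a_s(G)$ are smooth densities, supported in a fixed compact set, which depend polynomially on the $2$-jet of $G$.
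\end{Proposition}
\begin{proof}
Suppose that $A(x,v)$ is smooth for $v\neq0$ and positively homogeneous of degree $d>-n$ in $v$. Radial integration turns $\iint e^{-\pi G(v)}A\,dv\,dx$ into a term of \eqref{eq:main} with $s=\frac{n+d}2$. It therefore suffices to write $L\Lambda_k^G$ as a sum of such integrals, with $d\leq n-2-k$ if $n-k$ is even and $d\leq n-4-k$ if $n-k$ is odd.

\emph{The interior term.} It vanishes if $n-k$ is odd, since then $W_k^n$ is odd in $v$. If $n-k$ is even, only the top component of $W_k^n$ has too high a degree. By \eqref{eq:gammav},
\[
Ev=\tfrac12(\zeta\partial_v-i\partial_x)G(v).
\]
The vector $Y=\adj(E)v/|v|^2$ satisfies $Y\cdot Ev=\det E$. Hence
\[
e^{-\pi G(v)}\det E=-\tfrac1{2\pi}\,Y\cdot(\zeta\partial_v-i\partial_x)e^{-\pi G(v)}.
\]
The $\zeta^j$-coefficient $Y_j$ of $Y$ is homogeneous of degree $n-2-j$, which is non-negative for $j\leq k$. So we can integrate by parts, with no contribution from $v=0$. This replaces the top component of $fW_k^n$ by
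\begin{equation}\label{eq:parts}
\tfrac1{2\pi}\big(f\dv_vY_{k-1}-i\dv_x(fY_k)\big),
\end{equation}
which has degree $n-2-k$.

\emph{The boundary term.} For each $\theta$, use \eqref{eq:bdry} in the coordinates $(x',c_\theta)$, and insert the result in \eqref{eq:test}. The singular factor is $(dc_\theta(v)-i0)^{-1}$. On the set where $dc_\theta(v)=0$ and $v\neq0$ we have $v'\neq0$, so $\partial_\theta\,dc_\theta(v)=-v'\neq0$. Integration in $\theta$ therefore gives functions that are smooth in $(x,v)$ for $v\neq0$. Their degrees lie between $-1$ and $n-2-k$. This settles the case of even $n-k$.

If $n-k$ is odd, then $W_k^{n-1}$ is even in $v$, and only the part $\frac12\delta(v_n)$ of the singular factor in \eqref{eq:bdry} contributes. By \eqref{eq:interior}, the boundary density is then half the interior term of the hypersurface $\partial A_{c,\theta}$. Since $k\leq n-3$, the first step applies to this hypersurface, and gives amplitudes of degree at most $n-3-k$. We multiply them by $\delta(dc_\theta(v))$ and integrate in $\theta$. As before the result is smooth for $v\neq0$, and its degrees lie between $-1$ and $n-4-k$.
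\end{proof}

We record the leading amplitude at a singular point $(p,[v])$ of a real metric, with $|v|=1$. There $Ev=0$, so $Y=\det(E|_{v^\perp})\,v$. If $n-k$ is even and $f(p)=0$, then by \eqref{eq:parts} the density $a_{s_{n,k}}$ for $L_f$ is a fixed positive density times
\begin{equation}\label{eq:leading}
-i\,df(v)\cdot\big(\text{coefficient of }\zeta^k\text{ in }\det(E|_{v^\perp})\big).
\end{equation}

\subsection{Passing to real metrics}

\begin{Proposition}\label{prop:limit}
For $g\in\Met_k(X)$ there is $\Lambda_k^{g+i0}\in\mathcal C^{-\infty}(X)$ such that
\[
\Lambda_k^{g_j+i\epsilon_jh}\to\Lambda_k^{g+i0}
\]
for every Riemannian $h$, all metrics $g_j\to g$, and all $\epsilon_j\to0^+$. It depends continuously on $g\in\Met_k(X)$.
\end{Proposition}
\begin{proof}
For $k\leq n-2$, combine Proposition \ref{prop:formula} with Lemmas \ref{lem:boundary} and \ref{lem:test}. Here $\sigma$ is formed with the auxiliary metric $h_0$ from the definition of $\Met_k(X)$, and $\rho=h/h_0$. The measure $\Lambda_n^G$ is the volume, and $\Lambda_{n-1}^G$ is half the boundary area. For these it is enough to note that $\sqrt{\det}$ extends continuously to symmetric matrices with $\Re G\geq0$.

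Let $g_j\to g$ in $\Met_k(X)$, and let $L$ be a test functional. Choose $\epsilon_j<1/j$ with $|L\Lambda_k^{g_j+i\epsilon_jh}-L\Lambda_k^{g_j+i0}|<1/j$. The first part then gives $L\Lambda_k^{g_j+i0}\to L\Lambda_k^{g+i0}$.
\end{proof}

\section{Restricting the curvature measures}\label{sec:restriction}

\subsection{The Weyl principle}

\begin{Proposition}\label{prop:agree}
If $g$ is LC-regular, then $\Lambda_k^{g+i0}=\Lambda_k^g$.
\end{Proposition}
\begin{proof}
Let $(M,Q)$ be pseudo-Riemannian of signature $(p,q)$. Choose a Riemannian metric $P$ with $QP^{-1}Q=P$ \cite[\S5.2]{bfs1}. For $G=\epsilon P-iQ$,
\[
G^{-1}=(1+\epsilon^2)^{-1}(\epsilon P^{-1}+iQ^{-1}).
\]
Zero is a regular value of $Q^{-1}(\xi)$ on the $P$-unit cosphere bundle. So \eqref{eq:forms} shows that $\Lambda_k^{Q+i\epsilon P}$ converges in $\mathcal C_{\mathrm{LC}}(M)$. The interior term of the limit is
\[
e^{i\pi k/4}\,e^{-i\pi(p-q)/4}\,e^{i\pi(p+q-k)/4}\,\mathrm{LK}_k\vol=i^q\,\mathrm{LK}_k\vol .
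\]
If $e$ is LC-transversal and $g=e^*Q$, the continuity in (F2) gives
\begin{equation}\label{eq:weyl}
e^*\Lambda_k^{Q+i0}=\lim_{\epsilon\to0^+}\Lambda_k^{g+i\epsilon e^*P}=\Lambda_k^{g+i0}.
\end{equation}
Thus (F3) applies, and $\Lambda_k^{Q+i0}-\Lambda_k^Q=\sum a_j\Lambda_j^Q+b_j\overline\Lambda_j^Q$. By (F1), the interior term $\sum(i^qa_j+(-i)^qb_j)\mathrm{LK}_j\vol$ vanishes on every pseudo-Riemannian manifold. Rescaling $Q$ separates the different $j$. Taking manifolds with $\mathrm{LK}_j\neq0$ and $q=0,1$, we get $a_j=b_j=0$. The LC-regular case follows from \eqref{eq:weyl} and (F2).
\end{proof}

From now on we write $\Lambda_k^g=\Lambda_k^{g+i0}$ for $g\in\Met_k(X)$.

\begin{proof}[Proof of Theorems \ref{thm:A} i), \ref{thm:B} i), ii), and \ref{thm:C} i)]
By Propositions \ref{prop:limit} and \ref{prop:agree}, we have a continuous extension to $\Met_k(X)$. It is unique because LC-regular metrics are dense. If $e_j\to e$ are LC-transversal, then $e_j^*Q\to g$, so $e_j^*\Lambda_k^M=\Lambda_k^{e_j^*Q}\to\Lambda_k^g$. By Lemma \ref{lem:index}, $\Met_k(X)$ contains the LC-simple metrics, and also those whose singular points have corank less than $2\beta_{n,k}$. Finally, for closed $X$ we have $\int_X\kappa_0^G=\chi(X)$ for Riemannian $G$, hence for complex $G$, hence in the limit.
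\end{proof}

\subsection{Sharpness of the threshold}

\begin{proof}[Proof of Theorem \ref{thm:C} ii)]
Put $r=n-2\beta_{n,k}\geq0$ and
\[
g=(x_1^2+\dots+x_r^2)\,dx_1^2+e^{2x_1}(dx_2^2+\dots+dx_n^2).
\]
Then $\sigma\geq0$, and its zero set $Z=\{x_1=\dots=x_r=0,\ [v]=[\partial_1]\}$ is a Morse-Bott critical manifold of codimension $2s_{n,k}$. The corank is $\dim Z=2\beta_{n,k}$. By \eqref{eq:main},
\[
L\Lambda_k^{g+th}=\log\tfrac1t\int_Z\rho\,a_{s_{n,k}}(g)+O(1),\qquad t\to0^+,
\]
with a positive weight $\rho$. On $Z$ we have $\Gamma_v=-g$, so $E=(\zeta+i)g$.

If $n-k$ is even, then $r\geq1$. Take $L=L_f$ with $f=x_1f_0$, where $f_0\geq0$ and $f_0(0)>0$. By \eqref{eq:leading}, the amplitude on $Z$ is a nonzero constant times $f_0$ times a positive function. So the integral is nonzero.

If $n-k$ is odd, take $L=L_{S,\eta}$ with $S=x_1^2$ and $\eta=(\theta_1+x_1)\eta_0$, where $\eta_0\geq0$ and $\eta_0(0)>0$. The vector $v=\partial_1$ is tangent to $\partial A_{c,\theta}$ exactly when $\theta_1+x_1=0$. There $\eta=0$ and $d\eta(v)=\eta_0$. Over $Z$, the matrix $E$ of the hypersurface is the restriction of $(\zeta+i)g$, because $\Gamma_v$ is a tensor. Apply \eqref{eq:leading} to the hypersurface. The amplitude on $Z$ is then a nonzero constant times the integral of $\eta_0$ against $\delta(\theta_1+x_1)d\theta$ with a positive weight. Again its integral over $Z$ is nonzero.
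\end{proof}

\section{Divergence of the Chern-Gauss-Bonnet integrand}\label{sec:divergence}

Let $n$ be even. Fix a relatively compact coordinate ball $\Omega\subset X$, and let $h$ be Euclidean on it.

\begin{Proposition}\label{prop:converse}
Let $\U\subset\Met(X)$ be open. Assume that for each $f\in C_c^\infty(\Omega)$, the numbers $\langle\kappa_0^g,f\rangle$ are bounded as $g$ ranges over the LC-regular elements of $\U$. If $n=2$, assume also that no element of $\U$ has a vanishing $1$-jet at a point of $\Omega$. Then all singular points over $\Omega$ of all elements of $\U$ are simple.
\end{Proposition}

The singular points in one fiber may give contributions which cancel. The proof therefore deforms each non-simple point into a position where cancellation can be excluded.

Throughout, $g\in\U$ and $p\in\Omega$. To \emph{modify} $g$ means to make a small change near $p$, cut off so that the result stays in $\U$. Lemmas already proved then apply to the modified metric. For instance, $g$ can be replaced in a small neighborhood of $p$ by its Taylor polynomial of any sufficiently high order.

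\subsection{Complex and real perturbations}
For $k=0$ and $L=L_f$, the proof of Proposition \ref{prop:formula} gives only integers $s\leq n-1$. Moreover, $a_s(G)$ is a homogeneous polynomial of degree $s$ in the derivatives of $G$, with real coefficients if $f$ is real. Hence, for $\Im z>0$,
\begin{equation}\label{eq:F}
F(z):=\langle\kappa_0^{g+zh},f\rangle=\sum_{s=1}^{n-1}\int a_s\,(\sigma+z)^{-s},
\end{equation}
with $a_s=a_s(g)$ independent of $z$. We always take $f$ real. By \eqref{eq:leading},
\begin{equation}\label{eq:aD}
a_{n-1}=\mathrm{const}\cdot D\,df(v)\quad\text{at singular points where }f=0,
\end{equation}
with a nonzero constant. By Lemmas \ref{lem:index} and \ref{lem:boundary}, regular points and simple singular points contribute $O(1)$ to $F(i\epsilon)$.

\begin{Lemma}\label{lem:PL}
Assume that $\sigma$ has no nonzero critical values in $[-\delta,\delta]$ over $\Supp f$, for some $\delta>0$. Then $F(i\epsilon)$ is bounded as $\epsilon\to0^+$.
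\end{Lemma}
\begin{proof}
The function $F$ is holomorphic, and $|F(z)|\leq C(\Im z)^{-n}$ for $|z|\leq1$. By Lemma \ref{lem:boundary}, it extends continuously to real $t$ with $0<|t|\leq\delta$. Shrink $\delta$ so that $g+th\in\U$ for these $t$. Almost all of these metrics are LC-regular, so $F(t)$ is bounded.

On $|z|=r$ we have $z-r^2/z=2i\Im z$. Hence $(z-r^2/z)^nF(z)$ is bounded on the boundary of the half-annulus $\{r\leq|z|\leq\delta,\ \Im z\geq0\}$, uniformly in $r$. By the maximum principle, letting $r\to0$, we see that $z^nF(z)$ is bounded. The Phragm\'en-Lindel\"of principle now shows that $F$ is bounded.
\end{proof}

The assumption holds if $g$ is real analytic near $\Supp f$, since then $\sigma$ has finitely many critical values there.

\subsection{Isolated points}

\begin{Lemma}\label{lem:alone}
There is no $u\in\Sigma_p$ of type \emph{(P)}, \emph{(X)} or \emph{(J)} such that $\dim(K\cap V)\leq1$ and all other points of $\Sigma_p$ are simple.
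\end{Lemma}
\begin{proof}
Suppose that $u$ is such a point. The other points are isolated in the algebraic set $\Sigma_p$, so they are finite in number. Make $D\neq0$ at $u$ by Lemma \ref{lem:D}. Replace $g$ near $p$ by a Taylor polynomial of high order, and add $\tau|x|^{2m}h$ with $m$ large. The hypotheses depend on finite jets, and so persist. By Sard's theorem for $\sigma/|x|^{2m}$, we can choose a small $\tau$ for which $g$ is LC-regular on a punctured neighborhood of $p$.

Take $f$ supported in that neighborhood, with $f(p)=0$ and $df_p(v)\neq0$. Up to $O(1)$, we may multiply the $a_s$ in \eqref{eq:F} by a non-negative cut-off function equal to $1$ near $u$. By \eqref{eq:aD}, we may then assume $a_{n-1}\geq0$ and $a_{n-1}(u)>0$.

Use \eqref{eq:laplace}, and apply stationary phase in the variables $z$ of \eqref{eq:split}. The leading power of $\lambda$ is $\lambda^{n-2-(N-c)/2}=\lambda^{(c-3)/2}$, and all other terms are smaller by integer powers of $\lambda$. With $a(y)=a_{n-1}(y,0)$ and a constant $C\neq0$, we obtain
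\begin{align*}
F(i\epsilon)&=C\int a\,(\varphi+i\epsilon)^{-1/2}dy+O(1),&&c=2,\\
F(i\epsilon)&=C\int a\,(\varphi+i\epsilon)^{-1}dy+O\Big(1+\int_{|y|<\delta}\big|\log|\varphi|\big|\,dy\Big),&&c=3.
\end{align*}

In cases (X) and (J), let $\varrho(y)$ be $y_1^4+y_2^4$ or $y_1^6+|y_2|^3$ respectively. In the weighted coordinates, the solution of $\partial_z\sigma=0$ is $O(\varrho^{1/2})$, so $|\varphi|\leq C\varrho$. The two weights add up to $\frac12$, hence $\int a|\varphi|^{-1/2}=\infty$. The values of $(\varphi+i\epsilon)^{-1/2}$ lie in one quadrant. So $|F(i\epsilon)|\to\infty$.

In case (P), $\log|\varphi|$ is integrable because $\varphi$ is analytic and not identically zero. The imaginary part of the main integral is $-\int a\,\epsilon(\varphi^2+\epsilon^2)^{-1}dy$. A square-free real cubic form has a real zero at which its gradient is nonzero. By rescaling, each small dyadic shell therefore contributes at least a fixed positive amount to $\int_{\varphi=0}a/|\nabla\varphi|$. So the imaginary part diverges.

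In all cases this contradicts Lemma \ref{lem:PL}.
\end{proof}

\begin{Lemma}\label{lem:corank}
Every singular point over $\Omega$ has corank at most $2$ and satisfies $\dim(K\cap V)\leq1$.
\end{Lemma}
\begin{proof}
First an observation. If $K\cap V=0$, choose a linear map $B$ with $K\subset\{w=Bx\}$ and add $\tau|w-Bx|^2$ to $\ts$. For small $\tau\neq0$, this preserves $K$ and the cubic part, and makes $H|_V$ non-degenerate. Then $\Ker g_p=\R v$, so $\Sigma_p=\{u\}$.

Suppose that the corank is at least $3$. If $n\geq4$, modify the $2$-jet so that the corank is exactly $3$ and $K\cap V=0$, and use the observation. If $n=2$, then $\ts=\ell(x)w^2+O(|x|^2)$ with $\ell\neq0$, so $\Sigma_p=\{u\}$ already. In both cases, add $\tau\ell_1\ell_2\ell_3$, where the linear forms $\ell_j$ are independent on $K$ and $\ell_1$ depends only on $x$. This is admissible, and for small $\tau\neq0$ the point has type (P). This contradicts Lemma \ref{lem:alone}.

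It remains to exclude that $K\subset V$ and $\dim K=2$, which requires $n\geq4$. Let $w_2,w_3$ be coordinates on $K$, and let $\sigma_2,\sigma_3$ be the quadratic and cubic parts of $\ts$. On $\R^n\oplus K$ we have $\sigma_3=T_x(w)+O(|x|^2)$, with $T:\R^n\to\Sym^2K^*$ linear. Modify $g$ so that $T$ is onto. Choose $b_2,b_3\in\R^n$ with $T_{b_2}=w_2w_3$ and $T_{b_3}=-w_2^2$, and put $Aw=w_2b_2+w_3b_3$. Then $A$ is injective on $K$, and $T_{Aw}(w)=0$ for $w\in K$.

Replace $\sigma_2(x,w)$ by $\sigma_2(x-\tau Aw,w)$. The new kernel is $K_\tau=\{(\tau Aw,w):w\in K\}$, which meets $V$ trivially. The restriction of $\sigma_3$ to $K_\tau$ is a cubic in $w_2,w_3$ with coefficients $O(\tau^2)$. On $K_\tau$ we have $w_j=\ell_j(x)/\tau$ for fixed linear forms $\ell_j$. Substituting this in one factor of each monomial, we cancel the restriction by an admissible cubic of size $O(\tau)$. The point now has type (X). The observation and Lemma \ref{lem:alone} give a contradiction.
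\end{proof}

\subsection{Curves of singular points}
On invertible complex symmetric matrices with positive semidefinite real part, $\det^{-1/2}$ denotes the continuous branch which is positive on positive definite matrices \cite[\S3.4]{hormander}.

\begin{Lemma}\label{lem:curve}
Let $\mathcal C$ be a regular curve of singular points, and let $H$ now denote the Hessian on its normal bundle. Assume that $\det H$ has only simple zeros. Then a small neighborhood of $\mathcal C$ contributes to $F(i\epsilon)$ the amount
\[
\Big(C\int_{\mathcal C}a_{n-1}\det(-iH)^{-1/2}+o(1)\Big)\log\epsilon,\qquad C\neq0.
\]
\end{Lemma}
\begin{proof}
The normal bundle has rank $2n-2$. We claim that for $a$ supported near $\mathcal C$,
\[
\lambda^{n-1}\int ae^{i\lambda\sigma}\longrightarrow(2\pi)^{n-1}\int_{\mathcal C}a\det(-iH)^{-1/2},\qquad\lambda\to\infty.
\]
Where $\det H\neq0$, this is stationary phase. At a zero of $\det H$ the corank is $2$. In \eqref{eq:split} we can arrange that $\mathcal C$ is the $y_1$-axis, so $\varphi=y_2^2\,b(y)$. Since the zero is simple, $b$ can be used as the coordinate $y_1$. Then $\sigma=y_1y_2^2+q_0(z)$, and the integral over $(y_2,z)$ is $O(\lambda^{1-n}|y_1|^{-1/2})$. The claim follows by dominated convergence. Inserting it in \eqref{eq:laplace} gives the logarithm for $s=n-1$, and bounded terms for $s<n-1$.
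\end{proof}

\begin{Lemma}\label{lem:nonflat}
If $\gamma(t)=(x(t),w(t))$ is a curve as in \emph{(I)} through a point over $p$, then $x(t)$ vanishes to infinite order at $0$.
\end{Lemma}
\begin{proof}
Suppose that some $x_j(t)$ has finite order, say with $x_j(t)>0$ for small $t>0$. This half of $\gamma$ is a graph $\hat\gamma(x_j)$, and each derivative of $\hat\gamma$ is bounded by a power of $1/x_j$. Put
\[
T(x,w)=\ts(\hat\gamma(x_j))+d\ts_{\hat\gamma(x_j)}\big((x,w)-\hat\gamma(x_j)\big)\quad\text{for }x_j>0,
\]
and $T=0$ for $x_j\leq0$. Then $T$ is admissible, is flat along $x_j=0$, and has the same $1$-jet as $\ts$ along the graph. If $\psi$ is a bump function equal to $1$ near $0$, then $\psi(x_j/\delta)T\to0$ in $C^\infty$ as $\delta\to0$. Subtracting it, we obtain a metric in $\U$ with an arc $\mathcal C$ of singular points which is a graph over $x_j$.

Move $u$ to a point of $\mathcal C$, and add $\tau|(x,w)-\hat\gamma(x_j)|^2$ near its base point, again called $p$. For small $\tau\neq0$ we get $K=T_u\mathcal C$ and $\Ker g_p=\R v$. So $\mathcal C$ is a Morse-Bott curve near $u$, and it contains all singular points over a neighborhood of $p$. Make $D\neq0$ by Lemma \ref{lem:D}. After a small translation in $w$, we may also assume that $v$ is not tangent to the projection of $\mathcal C$.

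Choose $f$ of small support which vanishes on this projection, with $df(v)\geq0$ along $\mathcal C$ and $df(v)>0$ at $u$. By \eqref{eq:aD} and Lemma \ref{lem:curve}, $F(i\epsilon)$ is unbounded. The only critical value near $\mathcal C$ is $0$, and zero is a regular value elsewhere over $\Supp f$. So Lemma \ref{lem:PL} applies and gives a contradiction.
\end{proof}

A point of type (I) is therefore not isolated in $\Sigma_p$. Indeed, the polynomial $\ts(0,w)^2+|d\ts(0,w)|^2$ vanishes to infinite order along the regular curve $w(t)$. At an isolated zero, {\L}ojasiewicz's inequality would bound it below by a multiple of a power of $|w|$. With Lemma \ref{lem:list}, we conclude:
\begin{equation}\label{eq:isolated}
\text{an isolated point of $\Sigma_p$ of corank at most $1$ is simple.}
\end{equation}

\begin{Lemma}\label{lem:finite}
The set $\Sigma_p$ is finite. In particular, no point has type \emph{(I)}.
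\end{Lemma}
\begin{proof}
For $n=2$, an infinite $\Sigma_p$ is the whole fiber, and then the $1$-jet of $g$ at $p$ vanishes. So let $n\geq4$.

The differential of $w\mapsto d\ts(0,w)$ has kernel $K\cap V$, which has dimension at most $1$ by Lemma \ref{lem:corank}. Locally, $\Sigma_p$ is thus an analytic subset of a regular analytic curve. Hence it is the union of a finite set and a compact analytic $1$-manifold $\mathcal C$, with $T\mathcal C=K\cap V$. Suppose that $u\in\mathcal C$. Modify $g$ so that $D\neq0$ at $u$ and $g$ is polynomial near $p$. Fix a covector $df_p$ with $df_p(v)\neq0$, and take $f(p)=0$. By \eqref{eq:aD}, the function $a=a_{n-1}|_{\mathcal C}$ depends only on $df_p$ and the $1$-jet of $g$ at $p$, and $a(u)\neq0$.

For a positive definite quadratic form $q$ on $\R^n$, put $g_\tau=g+\tau|x|^2q$ near $p$. This does not change $\Sigma_p$ or $a$. We also regard $q$ as the function $q(v)/|v|^2$ on the fiber. The Hessian becomes $H+\tau qP$, where $P\geq0$ is the Hessian of $|x|^2$ and $\Ker P=V$. Modulo $\Ker H\cap\Ker P=K\cap V$, this matrix is invertible for non-real $\tau$. Indeed, if $z$ is a complex null vector, taking imaginary parts gives $\bar z^TPz=0$, so $Pz=Hz=0$. Therefore
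\begin{equation}\label{eq:pencil}
\Ker(H+\tau qP)=K\cap V\quad\text{for all but finitely many }\tau.
\end{equation}

\emph{Step 1: a period vanishes.} For almost every small real $\tau$, the following three statements hold.

First, $g_\tau$ is LC-regular on a punctured neighborhood of $p$, by Sard's theorem.

Second, the isolated points of $\Sigma_p$ are simple, by \eqref{eq:pencil} and \eqref{eq:isolated}.

Third, the normal determinant $\Delta=\det(H+\tau qP)$ has only simple zeros on $\mathcal C$. To see this, note that at a zero the normal kernel is a line $\R z$, by Lemma \ref{lem:corank}. It is not vertical, so $\partial_\tau\Delta$, which is a nonzero multiple of $P(z)$, does not vanish. Thus $\{\Delta=0\}$ is a regular curve, and we apply Sard's theorem to its projection to the $\tau$-axis.

For such $\tau$, take $f$ of small support. Lemmas \ref{lem:PL} and \ref{lem:curve} show that
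\[
\Pi(\tau):=\int_{\mathcal C}a\det\big(-i(H+\tau qP)\big)^{-1/2}=0.
\]
The function $\Pi$ is holomorphic for $\Im\tau>0$. It is continuous up to the real axis near any $\tau$ for which the zeros are simple. Indeed, near such a zero $\Delta$ is a unit times $t-t(\tau)$, where $t$ is a parameter on $\mathcal C$, so $|\Delta|^{-1/2}$ is uniformly integrable. Hence $\Pi$ vanishes on a real interval. By reflection, it vanishes on the upper half-plane.

\emph{Step 2: localization.} Let $m=\dim\Ker g_p$. The normal space of $\mathcal C$ is $\R^n\oplus V_0\oplus V_1$, where $V_0$ is the kernel of $H$ restricted to $V/T\mathcal C$, and $V_1$ is a complement of $V_0$ in that space. We have $\dim V_0=m-2$. The block $B:V_0\to(\R^n)^*$ of $H$ is injective, since $K\cap V=T\mathcal C$. Taking Schur complements, we see that $\det(H+TP)$ is a polynomial in $T$ of degree $r=n-m+2\geq2$. Its leading coefficient is a nonzero constant times $\det(H|_{V_1})\det(B^TB)$, which vanishes nowhere on $\mathcal C$. Therefore
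\[
0=\lim_{T\to+\infty}T^{r/2}\,\Pi(iT)=\int_{\mathcal C}a\,b\,q^{-r/2},
\]
where $b$ is continuous, nowhere zero, and independent of $q$.

Take $q=\delta v_1^2+v_2^2+\dots+v_n^2$ and let $\delta\to0$. Then $\int_{\mathcal C}q^{-r/2}\to\infty$, and after normalization the measure $q^{-r/2}$ concentrates at $u$. So $a(u)b(u)=0$, a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
Let $u\in\Sigma_p$ be non-simple. By Lemmas \ref{lem:corank}, \ref{lem:finite} and \ref{lem:list}, it has type (X) or (J), and $\Sigma_p$ is finite.

We claim that $|x|^2|w-Bx|^2$ has weighted order at least $1$ at $u$, for a suitable linear map $B$. In case (X) take $B=0$. In case (J), let $\partial$ be the direction of weight $\frac16$. A function vanishing at $u$ has order at least $\frac16$, and at least $\frac13$ if its differential annihilates $\partial$. If $\partial$ is vertical, take $B=0$. Otherwise, choose $B$ so that $w-Bx$ annihilates $\partial$. This proves the claim.

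Add $\tau|x|^2|w-Bx|^2$ to $\ts$. This preserves $\Sigma_p$ and the type of $u$. At every other point of $\Sigma_p$, including those with $v_1=0$, it changes the Hessian by a positive multiple of $\tau P$. By \eqref{eq:pencil} and Lemma \ref{lem:corank}, for small $\tau\neq0$ these points have corank at most $1$. They are simple by \eqref{eq:isolated}. This contradicts Lemma \ref{lem:alone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} ii)]
Choose a small $\Omega$ around the base of a non-simple point, and a basis $\U_j$ of small open neighborhoods of $g$. By Proposition \ref{prop:converse}, there are $f_j\in C_c^\infty(\Omega)$ and LC-regular $g_j\in\U_j$ with $|\langle\kappa_0^{g_j},f_j\rangle|>j\|f_j\|_{C^j}$. By the Banach-Steinhaus theorem, $\langle\kappa_0^{g_j},f\rangle$ is unbounded for some $f$ supported in $\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} iii)]
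We use a device of Nash \cite{nash}. Take an embedding $\iota:X\to\R^m$ whose first and second partial derivatives are linearly independent at each point. For a metric $g'$, let $b(g')$ be the unique vector in their span with
\[
\langle b,\partial_j\iota\rangle=0,\qquad\langle b,\partial_j\partial_l\iota\rangle=-g'_{jl}.
\]
Then $\langle\partial_jb,\partial_l\iota\rangle=g'_{jl}$. So $(\iota,b(g'))$ embeds $(X,g')$ isometrically in $\R^m\times\R^m$ with the quadratic form $(y,y')\mapsto\langle y,y'\rangle$, which has signature $(m,m)$. This embedding depends continuously on $g'$. Apply this to $g$ and to the metrics $g_j$ of Theorem \ref{thm:A} ii), and use (F2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{arnold}
V.~I. Arnold.
Normal forms for functions near degenerate critical points, the Weyl groups of $A_k$, $D_k$, $E_k$ and Lagrangian singularities.
{\em Funct. Anal. Appl.}, 6:254--272, 1972.

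\bibitem{agv}
V.~I. Arnold, S.~M. Gusein-Zade, and A.~N. Varchenko.
{\em Singularities of differentiable maps, Vols. I and II}.
Birkh\"auser, Boston, 1985 and 1988.

\bibitem{bfs1}
A.~Bernig, D.~Faifman, and G.~Solanes.
Curvature measures of pseudo-Riemannian manifolds.
{\em J. Reine Angew. Math.}, 788:77--127, 2022. arXiv:1910.09635.

\bibitem{bfs2}
A.~Bernig, D.~Faifman, and G.~Solanes.
Uniqueness of curvature measures in pseudo-Riemannian geometry.
{\em J. Geom. Anal.}, 31(12):11819--11848, 2021. arXiv:2009.02230.

\bibitem{bfs3}
A.~Bernig, D.~Faifman, and G.~Solanes.
Crofton formulas in pseudo-Riemannian space forms.
{\em Compos. Math.}, 158:1935--1979, 2022. arXiv:2105.07665.

\bibitem{berwick}
D.~Berwick-Evans.
The Chern-Gauss-Bonnet theorem via supersymmetric Euclidean field theories.
{\em Comm. Math. Phys.}, 335:1121--1157, 2015.

\bibitem{duistermaat}
J.~J. Duistermaat.
Oscillatory integrals, Lagrange immersions and unfolding of singularities.
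{\em Comm. Pure Appl. Math.}, 27:207--281, 1974.

\bibitem{federer}
H.~Federer.
Curvature measures.
{\em Trans. Amer. Math. Soc.}, 93:418--491, 1959.

\bibitem{fu_wannerer}
J.~H.~G. Fu and T.~Wannerer.
Riemannian curvature measures.
{\em Geom. Funct. Anal.}, 29(2):343--381, 2019.

\bibitem{gilkey_park}
P.~Gilkey and J.~H. Park.
Analytic continuation, the Chern-Gauss-Bonnet theorem, and the Euler-Lagrange equations in Lovelock theory for indefinite signature metrics.
{\em J. Geom. Phys.}, 88:88--93, 2015.

\bibitem{hormander}
L.~H\"ormander.
{\em The analysis of linear partial differential operators I}.
Springer, Berlin, second edition, 1990.

\bibitem{kontsevich_segal}
M.~Kontsevich and G.~Segal.
Wick rotation and the positivity of energy in quantum field theory.
{\em Q. J. Math.}, 72:673--699, 2021.

\bibitem{louko_sorkin}
J.~Louko and R.~D. Sorkin.
Complex actions in two-dimensional topology change.
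{\em Classical Quantum Gravity}, 14:179--204, 1997.

\bibitem{nash}
J.~Nash.
The imbedding problem for Riemannian manifolds.
{\em Ann. of Math. (2)}, 63:20--63, 1956.

\bibitem{taylor_adler}
J.~E. Taylor and R.~J. Adler.
Euler characteristics for Gaussian fields on manifolds.
{\em Ann. Probab.}, 31:533--563, 2003.

\bibitem{weyl}
H.~Weyl.
On the volume of tubes.
{\em Amer. J. Math.}, 61(2):461--472, 1939.

\bibitem{witten}
E.~Witten.
A note on complex spacetime metrics.
arXiv:2111.06514, 2021.

\end{thebibliography}

\end{document}
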